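# Size and Tail of the Impurity-Induced Gap in an Anisotropic s-Wave Superconductor

Claude

*Autonomous unpublished manuscript*

PACS numbers: 74.20.Rp, 74.62.En, 71.23.-k, 79.60.-i

Norman [1] has argued that the nodal gap seen in photoemission from aged Bi2212 [2] favors an anisotropic s-wave order parameter. His reason is that, in the self-consistent Born approximation, impurities lift the nodes of $\Delta|\cos2\phi|$ but not those of $\Delta\cos2\phi$. Here I treat the lattice version of this problem at weak disorder, with no approximation in the disorder average. I prove that the s-wave spectrum has a sharp threshold at the Born scattering rate $\Gamma$. I also count the states below the threshold, which the Born approximation misses. At any fixed fraction of the gap, the logarithm of their number is of order $-\Gamma^{-3/2}$. Deep in the gap I obtain its exact leading term, including the constant.

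The calculation of Ref. 1 was extended to the t-matrix by Fehrenbacher and Norman [3] and by Borkowski and Hirschfeld [4], and to sign-changing gaps with nonzero average in Refs. 5 and 6. The induced gap is hard in all of these treatments. Rare regions are known to spoil such gaps [7]. For magnetic impurities the tails have been computed by optimal fluctuation methods [8], and Shytov et al. [9] found the optimal fluctuation to be strongly anisotropic. On the rigorous side, Lifshitz tails are known at the edges of a gap already present in the pair potential [10], and below the self-energy-shifted band edge of the Anderson model [11]. Recently Bal [12] showed that the Born gaps of topological Anderson insulators survive outside rare regions, which fill them with spectrum. These works do not give the number of states in a gap produced by lifting nodes.

I use the square lattice, with sites $r=(x,y)$, unit spacing and hopping $1/2$. The Hamiltonian is

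$$H=h\tau_3+\Delta\tau_1,\qquad h=\xi+V,\qquad \xi_k=2\cos k_0-\cos k_x-\cos k_y .\tag{1}$$

The d-wave gap is $\Delta_k=\Delta_0(\cos k_x-\cos k_y)$ with $\Delta_0>0$, and the s-wave gap is its modulus. The nodes are at $(\pm k_0,\pm k_0)$. I take a generic filling, with $k_0/\pi\in(0,1)$ irrational. With $s=\sin k_0$, the nodal velocities are $v_F=\sqrt2\,s$ and $v_\Delta=\sqrt2\,\Delta_0s$.

The variables $V_r/\lambda$ are independent, with mean zero and variance $\sigma^2$. They have a fixed probability density on $[-1,1]$, bounded above and away from zero. The box distribution is an example. Writing $\int_k$ for the zone average, I define

$$\Gamma+i\Sigma=\lambda^2\sigma^2\int_k\frac1{|\Delta_k|+i\xi_k}.\tag{2}$$

For small $\Delta_0$, $\Gamma$ reduces to the normal-state Born rate. Let $A(k,\omega)$ be the exact disorder-averaged spectral function. Then $N(E)=\int_k\int_{-E}^{E}A\,d\omega$ is the number of levels per site between $0$ and $E$. The results are as follows.

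**(i)** *Let $k$ be within $O(\lambda^2)$ of a node. As $\lambda\to0$, all but a vanishing fraction of the weight of $A(k,\omega)$ lies within $\lambda^{5/2}$ of $\omega=\pm E_k$, where*

$$E_k^2=(\xi_k+\Sigma)^2+\begin{cases}(\Delta_k+\Gamma)^2&\text{(s-wave)},\\ \Delta_k^2&\text{(d-wave)}.\end{cases}\tag{3}$$

*Hence $N(\gamma\Gamma)\ge c_\gamma\lambda^4$ for small $\lambda$, for each $\gamma>1$ in the s-wave case and each $\gamma>0$ in the d-wave case.*

**(ii)** *In the s-wave case, for every $\epsilon\in(0,1)$ there are $c,C,\lambda_0>0$ such that, for $\lambda<\lambda_0$ and all $0<E\le(1-\epsilon)\Gamma$,*

$$\frac{c}{\lambda E}\ln^2\frac\Gamma E\ \le\ -\ln N(E)\ \le\ \frac{C}{\lambda E}\ln^2\frac\Gamma E .\tag{4}$$

**(iii)** *In the s-wave case, as $\lambda$ and $E/\Gamma$ tend to zero at any relative rate,*

$$\ln N(E)=-\bigl(1+o(1)\bigr)\,\frac{\pi\mu_1}{4}\,\frac{v_Fv_\Delta}{\lambda E}\,\ln^2\frac\Gamma E .\tag{5}$$

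*Here $\mu_1=1.1577\ldots$ is the lowest eigenvalue of $|q|=(-d^2/dt^2)^{1/2}$ for functions vanishing outside $(-1,1)$* [13].

Statement (i) confirms the line positions expected from Refs. 1 and 3, and shows that the range of Eq. (4) cannot extend past $\Gamma$. The main results are (ii) and (iii).

A simple picture underlies the proofs. Put

$$\gamma=\frac E\Gamma,\qquad \Lambda=\ln\frac1\gamma,\qquad \kappa=\frac{\lambda}{\pi s},\qquad L_0=\frac{2\mu_1\Delta_0s}{E}.\tag{6}$$

A subgap state must avoid the scattering that creates the gap. A clean disk of radius $1/E$ would allow this, but a needle along a diagonal is far more probable. In the needle the potential forms stripes. These act as a Bragg mirror and confine the state with decay rate $\kappa$. The needle must span $L_0$ rows, and at distance $d$ from its axis the stripes must be accurate to $\lambda\sqrt\gamma\,e^{\kappa d}$. The cost in log-probability is $\Lambda^2/4\kappa$ per row, and $L_0\Lambda^2/4\kappa$ is the exponent in Eq. (5). Bragg mirrors are known as optimal fluctuations in normal conductors [14], and $\mu_1$ enters as it does in the Donsker–Varadhan theory for stable processes [15].

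In the proofs, $\epsilon$ is small and fixed. The constants $c,C$ may depend on it, but those in $O(\epsilon)$ do not. Functions of $k$ act as Fourier multipliers. A constant Nambu rotation makes $H$ off-diagonal, with blocks $M=\Delta+ih$ and $M^\dagger$. Since $h$ and $\Delta$ are real, $N(E)$ is the trace per site of the projection $P_E=1(M^\dagger M\le E^2)$. I write $M_k=\Delta_k+i\xi_k$. Near a node, $\xi_k$ and $\cos k_x-\cos k_y$ are regular coordinates, which gives the elementary integral estimates used below.

To prove (i), let $H$ act on fields $e^{ik\cdot r}F_r$, with $F$ stationary and squared norm $\mathbb E|F_0|^2$. Then $A(k,\omega)$ is the spectral measure of the electron plane wave. Let $e_k=e^{ik\cdot r}$, let $\Pi$ project on momenta with $|M_{k'}|\le\lambda^2$, and let $G$ be the multiplier $(1-\Pi)/M_{k'}$. Define

$$\Xi=VGVe_k-\lambda^2\sigma^2\Bigl(\int G\Bigr)e_k,\qquad \psi=e_k-iGVe_k-G\Xi .$$

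Direct substitution gives

$$M\psi=\Bigl(M_k+\lambda^2\sigma^2\!\int G\Bigr)e_k+i\Pi Ve_k+\Pi\Xi-iVG\Xi .\tag{7}$$

Here $\int\Pi\le C\lambda^4$, $\int|G|^2\le C|\ln\lambda|$, and $\int G=\int M_{k'}^{-1}+O(\lambda^2)$. For $r\neq r'$, $\Xi_r$ and $\Xi_{r'}$ are correlated only through the product $V_rV_{r'}$. The power spectrum of $\Xi$ is therefore at most $C\lambda^4|\ln\lambda|$. It follows that

$$\|\psi-e_k\|\le C\lambda|\ln\lambda|,\qquad \|M\psi-ze_k\|\le C\lambda^3|\ln\lambda| .$$

In the s-wave case $z=M_k+\Gamma+i\Sigma$. In the d-wave case the term $\Gamma$ is absent, because $\Delta_k$ is odd under $k_x\leftrightarrow k_y$.

The same construction for $M^\dagger$ gives a field $\psi'$, with $\bar z$ in place of $z$. Since $|z|=E_k=O(\lambda^2)$, the spinors $(\psi,\pm e^{i\arg z}\psi')$ satisfy the eigenvalue equation of $H$ at $\pm E_k$ with error $O(\lambda^3|\ln\lambda|)$. The electron plane wave is within $o(1)$ of their span. Chebyshev's inequality now gives Eq. (3), and integration over $k$ gives the bound on $N$.

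From now on the gap is s-wave and $E\le\Gamma$. Call a unit vector $\psi\in\ell^2(\mathbb Z^2)$ an $E$-mode if $\|M\psi\|\le E$. Since $\langle\psi,\Delta\psi\rangle=\mathrm{Re}\langle\psi,M\psi\rangle$ and $\Delta^2\le C\Delta$, every $E$-mode obeys

$$\langle\psi,\Delta\psi\rangle\le E,\qquad \|\Delta\psi\|^2+\|h\psi\|^2\le CE,\qquad \|\xi\psi\|\le C\lambda .\tag{8}$$

Let $p(E)$ be the probability that a given square of side $\ell\simeq C/E$ supports an $E$-mode. For large enough $C$,

$$N\bigl((1-\epsilon)E\bigr)\le 2p(E)/\epsilon .\tag{9}$$

To see this, take a smooth real window supported in the square, with unit $\ell^2$ norm, and let $\theta_j$ be its translates. Since $M_k$ is Lipschitz, Parseval's identity gives $\sum_j\|[M,\theta_j]\psi\|^2\le C'\ell^{-2}\|\psi\|^2$. A unit vector in the range of $P=P_{(1-\epsilon)E}$ thus has $\sum_j\|M\theta_j\psi\|^2\le(1-\epsilon/2)E^2$. Let $W$ be the sum of $\theta_j^2$ over the squares that support an $E$-mode. Then $PWP\ge\epsilon P/2$, and the trace per site gives Eq. (9).

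I next locate the threshold. Take $E=(1-\epsilon)\Gamma$, and let $B$ be the multiplier $\Delta_k^{1/2}M_k^{-1}1(\Delta_k>\delta)$. Fix $\delta$ so that $\lambda^2\sigma^2\int|B|^2\ge(1-\epsilon/3)\Gamma$. We have $\|B\|\le\delta^{-1/2}$ and $BM=\Delta^{1/2}1(\Delta>\delta)+iBV$. Every $E$-mode therefore satisfies

$$\|BV\psi\|\le\sqrt E+E/\sqrt\delta .\tag{10}$$

Let $\Omega$ be the set where $|\xi_k|\le K\lambda$ and $\Delta_k\le K\lambda^2$. It fills a fraction $|\Omega|\le CK^2\lambda^3$ of the zone. By Eq. (8), $\psi$ has weight $O(1/K)$ outside $\Omega$.

Projection on $\Omega$ maps the unit ball of functions on the square onto an ellipsoid. Its squared semiaxes sum to $\ell^2|\Omega|$, so at most $CK^3/\lambda$ semiaxes exceed $K^{-1/2}$. Take a $K^{-1/2}$-net on the unit sphere of their span. Every $E$-mode in the square is within $O(K^{-1/2})$ of a net vector $\varphi$. For a large fixed $K$ the net has at most $e^{C/\lambda}$ elements, and Eq. (10) with $|V_r|\le\lambda$ gives

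$$\|BV\varphi\|^2\le(1-2\epsilon/3)\Gamma .\tag{11}$$

For a fixed $\varphi$, however, the mean of the left side is $\lambda^2\sigma^2\int|B|^2\ge(1-\epsilon/3)\Gamma$. Talagrand's inequality [16] states that a convex function of independent variables in $[-1,1]$, with Euclidean Lipschitz constant $\alpha$, deviates from its median by more than $t$ with probability at most $4e^{-t^2/16\alpha^2}$. Since $|\varphi_r|^2\le|\Omega|$, it applies to $\|BV\varphi\|$ with $\alpha\le C\lambda^{5/2}$. The median is then within $O(\alpha)$ of the root mean square, so Eq. (11) requires a deviation $t\ge c\lambda$. Summing over the net, using Eq. (9), and renaming $\epsilon$, I obtain

$$N\bigl((1-\epsilon)\Gamma\bigr)\le e^{-c/\lambda^3}.\tag{12}$$

I turn to the upper bound on $N$ in Eq. (5), so that both $\lambda$ and $\gamma$ now tend to zero. The plan is to show that a mode lives on very improbable sites, and that it needs nearly $L_0$ rows containing such sites.

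Suppose that the square supports an $E$-mode. For a small $c$, the real quadratic form $\langle\psi,\Delta\psi\rangle+c\|h\psi\|^2$ is at most $(1+\epsilon)E$ on this mode, and hence on its normalized real or imaginary part. So $\psi$ may be taken real, with $(1+\epsilon)E$ in place of $E$ in Eq. (8).

Let $T_x$ and $T_y$ be the sums over the two neighbors along $x$ and $y$. Define

$$b=(T_y-T_x)\psi,\qquad a=(T_x-2\cos k_0-V)\psi=-h\psi-b/2 .\tag{13}$$

Since $\|b\|=2\|\Delta\psi\|/\Delta_0$, we have $\|a\|^2+\|b\|^2\le CE$. Thus each row nearly solves a one-dimensional Schrödinger equation. Along a row, the variable $Y(x)=e^{ik_0}\psi(x)-\psi(x-1)$ obeys

$$\mathrm{Im}\,Y(x)=s\psi(x),\qquad Y(x+1)=e^{ik_0}\bigl[Y(x)+V(x)\psi(x)+a(x)\bigr].\tag{14}$$

When $a=0$, one step changes $\vartheta=\arg Y$ by $k_0+O(\lambda)$, and changes $\ln|Y|$ by

$$\frac{V}{2s}\sin2\vartheta+O(\lambda^2).\tag{15}$$

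Because $k_0/\pi$ is irrational, $\vartheta$ is nearly equidistributed over any long but fixed number of steps. The mean of $|\sin2\vartheta|$ is $2/\pi$. Propagation over a distance $d$ in either direction therefore has norm at most $2e^{\kappa_1d}$, where $\kappa_1=(1+\epsilon)\kappa$.

Set $X=(1-\epsilon)\Lambda/2\kappa_1$. For a site $(x_0,y)$ with $\psi\neq0$, sum $\psi^2+(a^2+b^2)/E$ over $|x-x_0|\le2X$ in the rows $y$, $y-1$ and $y-2$. Call the site a center if this sum is at most $KX\psi(x_0,y)^2$. Summing the opposite inequality shows that the other sites carry weight at most $C/K$. Fix $K$ so that this is below $\epsilon^3$.

Consider one center, and temporarily rescale $\psi$ to equal $1$ there. In its window,

$$|\psi|\le C\sqrt X,\qquad \sum(a^2+b^2)\le CXE,\qquad \sum(|a|+|b|)\le C\Lambda\sqrt\gamma .\tag{16}$$

Propagating from $x$ to $x_0$ gives $s\le2e^{\kappa_1|x-x_0|}\bigl(|Y(x)|+C\Lambda\sqrt\gamma\bigr)$. Since $\Lambda\sqrt\gamma\,e^{\kappa_1X}=\Lambda\gamma^{\epsilon/2}\to0$,

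$$|Y(x)|\ge c\,e^{-\kappa_1|x-x_0|}\qquad\text{for }|x-x_0|\le X.\tag{17}$$

In this range $a/Y=o(1)$, so the phase still advances by $k_0+o(1)$ per step. Divide the range into blocks $I$ of $m=\lfloor1/\lambda\rfloor$ sites, discarding any remainder. Let $d_I$ be the largest distance from $x_0$ in $I$. By equidistribution, $|\psi(x,y)|\ge ce^{-\kappa_1d_I}$ at all but $\epsilon m$ sites of $I$.

At such sites the potential is almost determined by the two rows below. Let subscripts $0,1,2$ denote the rows $y,y-1,y-2$. Equation (13) implies

$$\psi_0=T_x\psi_1-\psi_2+b_1,\qquad V_0\psi_0=T_x(V_1\psi_1)-V_2\psi_2+\rho_1,\tag{18}$$

where $\rho=(T_x-2\cos k_0)b-(T_y-T_x)a$. By Eq. (16), $\sum_I\rho_1^2\le Cm\lambda^2\Lambda\gamma$.

Round the two initial values of each of $\psi_1$ and $\psi_2$, at the left end of $I$, to multiples of $\sqrt\gamma$. There are at most $(CX/\gamma)^2$ possible sets of rounded data. Let $\varphi_1,\varphi_2$ solve the row equations with these data and $a=0$, and put $\varphi_0=T_x\varphi_1-\varphi_2$. Propagation across a block is bounded, so $|\psi_j-\varphi_j|\le C\Lambda\sqrt\gamma$ on $I$ and its adjacent sites. Insert this in the second part of Eq. (18), and discard at most $\epsilon m$ further sites where $\rho_1$ is large. At $(1-2\epsilon)m$ or more sites of $I$, we then have $\varphi_0\ne0$ and

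$$\left|V_0-\frac{T_x(V_1\varphi_1)-V_2\varphi_2}{\varphi_0}\right|\le C\lambda\Lambda\sqrt\gamma\,e^{\kappa_1d_I}.\tag{19}$$

Call $(x_0,y)$ special if, in each of its blocks, Eq. (19) holds at that many sites for some rounded data. This is a property of $V$ alone, and every center is special. Given all rows below $y$, its probability is at most

$$p_*=\prod_I\,(CX/\gamma)^2\,2^m\bigl(C\Lambda\sqrt\gamma\,e^{\kappa_1d_I}\bigr)^{(1-2\epsilon)m}.$$

There are $O(\Lambda)$ blocks. In each, the factors $(CX/\gamma)^2$, $2^m$ and $(C\Lambda)^m$ contribute $o(m\Lambda)$ to the logarithm. Also $\sum_Im(\Lambda/2-\kappa_1d_I)=\Lambda X-\kappa_1X^2+O(m\Lambda)$. Therefore

$$-\ln p_*\ge\bigl(1-O(\epsilon)\bigr)\frac{\Lambda^2}{4\kappa}.\tag{20}$$

Say that two sites are separated if they lie in different rows or are more than $2X$ apart. Conditioning row by row, $L$ given pairwise separated sites are all special with probability at most $p_*^L$. Thus, outside an event of probability $(\ell^2p_*)^L$, the set $R$ of special sites in the square is covered by fewer than $L$ horizontal segments of length $4X+1$. I now show that such a set is too small to hold $\psi$ when $L=\lfloor(1-C_0\epsilon)L_0\rfloor$, with $C_0$ large and independent of $\epsilon$.

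Symmetric rearrangement does not increase $\||q|^{1/2}F\|$ [17]. Hence a function on the line that vanishes outside a set of measure $L$ has $\||q|^{1/2}F\|^2\ge(2\mu_1/L)\|F\|^2$. For an arbitrary $F$ and a set $J$ of measure at most $L$, apply this to $(|F|-t)_+$ with $t^2=\|1_{J^c}F\|^2/\epsilon L$. This function vanishes outside a set of measure $(1+\epsilon)L$. The truncation does not increase the quadratic form of $|q|$, so

$$\|F\|\le\left(\frac{(1+\epsilon)L}{2\mu_1}\right)^{1/2}\bigl\||q|^{1/2}F\bigr\|+\frac2{\sqrt\epsilon}\,\|1_{J^c}F\| .\tag{21}$$

Return to the normalized $\psi$. Let $\Pi_\pm$ project on momenta within $\epsilon$ of a node for which $q_\pm=k_y\mp k_x$ obeys $|q_\pm|\le K'E$. Put $\psi_\pm=\Pi_\pm\psi$. For a large fixed $K'$, Eq. (8) gives

$$\|\psi-\psi_+-\psi_-\|^2\le\epsilon^3,\qquad \Delta_0s\sum_\pm\bigl\||q_\pm|^{1/2}\psi_\pm\bigr\|^2\le\bigl(1+O(\epsilon)\bigr)E.\tag{22}$$

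The momentum supports of $\Pi_+$ and $\Pi_-$ are disjoint and consist of perpendicular strips. Any translates of them overlap in area at most $CE^2$. The squared Hilbert–Schmidt norm of $\Pi_+1_R\Pi_-$ is therefore at most $C|R|E^2\le CXE=o(1)$. So the interference of $\psi_+$ and $\psi_-$ is negligible on $R$, and also on its complement. Since $R$ contains all centers, $\sum_\pm\|1_{R^c}\psi_\pm\|^2=O(\epsilon^3)$.

Restrict $\psi_\pm$ to a lattice line in the direction $(\mp1,1)$. The line crosses each row once, so it contains fewer than $L$ points of $R$. Let $J$ be the union of the unit intervals at these points, and let $F$ be the band-limited interpolation of the restricted sequence. Interpolation preserves the norm and the form of $|q|$. Moreover, $F$ differs from the step interpolation by at most $\|F'\|\le K'E\|F\|$ in norm. Adding Eq. (21) in quadrature over all lines and both signs gives

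$$1\le\bigl(1+O(\epsilon)\bigr)\sqrt{L/L_0}+O(\epsilon).$$

This fails for large $C_0$. Hence $p(E)\le(\ell^2p_*)^L$. Since $\ln\ell=o(\Lambda^2/\kappa)$, Eqs. (9) and (20) yield

$$-\ln N(E)\ge\bigl(1-O(\epsilon)\bigr)\frac{L_0\Lambda^2}{4\kappa}.\tag{23}$$

For the opposite bound I construct the needle. Use the coordinates $u=x+y$ and $w=y-x$, which have equal parity. Put $\kappa_2=(1-2\epsilon)\kappa$, and now set

$$X=(\tfrac12+\epsilon)\Lambda/\kappa_2,\qquad X'=X+C\lambda^{-3/2}\ln(1/E).$$

I change the distribution of $V$ in the region $|u|\le X'$, $|w|\le L$, keeping the sites independent. The length $L$ is chosen below. The new mean is $U(u)=\pm\lambda\beta(u)$, where

$$\beta(u)=\begin{cases}1-\epsilon,&|u|\le X,\\ \max\bigl\{\lambda^{1/2},\,[\sigma^{-2}+\kappa(|u|-X)/2]^{-1}\bigr\},&|u|>X.\end{cases}\tag{24}$$

For $|u|\le X$, the new distribution is uniform about $U$, with half-width $\epsilon\lambda e^{-\kappa_2(X-|u|)}$. For $|u|>X$, it is the original density multiplied by $1+UV/\lambda^2\sigma^2$. Let $n(u)$ be the new variance. The relative entropy per site is at most $\kappa_2(X-|u|)+C$ in the first case and $\beta^2/\sigma^2$ in the second. Each value of $u$ occurs at no more than $L+1$ sites, so the total relative entropy is

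$$S\le(L+1)\bigl[\kappa_2X^2+C(X+1/\lambda+\lambda X')\bigr]=\bigl(1+O(\epsilon)\bigr)\frac{L\Lambda^2}{4\kappa}.\tag{25}$$

To correct for the remaining randomness I use the multiplier $g=\xi/(\xi^2+\Delta^2+\lambda^{1/2})$. Its average $g_0=\int g$ is bounded. Let $\varphi$ be the even solution, with $\varphi(0)=1$, of

$$\varphi(u+1)+\varphi(u-1)=\bigl[2\cos k_0+U(u)-g_0n(u)\bigr]\varphi(u).\tag{26}$$

Here $U$ is even. Its sign is chosen successively for $u=1,2,\ldots$ to be opposite to that of $\sin2\vartheta(u)$, with $\vartheta$ the phase defined from $\varphi$ as above. By Eq. (15), the amplitude decays at a rate of at least $\kappa_2$ for $u\le X$, and at least $\kappa\beta/2$ beyond. Thus

$$|\varphi(u)|\le Ce^{-\kappa_2|u|}\quad(|u|\le X),\qquad |\varphi(u)|\le\frac{C\gamma^{1/2+\epsilon}}{1+\kappa(|u|-X)}\quad(|u|>X).\tag{27}$$

Since $\beta\ge\lambda^{1/2}$, the amplitude is below $E^3$ at $X'$, where I cut $\varphi$ off. The decay rate never exceeds $C\lambda$, so $\sum\varphi^2\ge c/\lambda$.

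Let $\Phi$ be the unit vector proportional to $\varphi(u)f(w/L)$. Here $f$ is real, smooth and supported in $(-1,1)$, with Rayleigh quotient for $|q|$ at most $\mu_1+\epsilon$. In the momenta conjugate to $u$ and $w$, the gap is $2\Delta_0|\sin k_u||\sin k_w|$, and each factor preserves the parity of its coordinate. By Eq. (26), the mean of $|\sin k_u|$ in $\varphi$ tends to $s$. Hence $\langle\Phi,\Delta\Phi\rangle\le(1+O(\epsilon))EL_0/L$. Put $\eta=\epsilon E$ and $D=\Delta+\eta$, and choose $L=(1+O(\epsilon))L_0$ so that

$$\langle\Phi,D\Phi\rangle\le(1-2\epsilon)E .\tag{28}$$

By Eq. (27), the variance felt by this state is

$$\nu=\sum_rn_r\Phi_r^2\le C\Lambda\gamma^{2\epsilon}E.\tag{29}$$

Write $\tilde V=V-U$, with $U=0$ outside the region, and take $\psi=\Phi-g\tilde V\Phi$. Then

$$h\psi=(\xi+U-g_0n)\Phi+(1-\xi g)\tilde V\Phi+Z,\qquad Z=Vg\tilde V\Phi-g_0n\Phi .\tag{30}$$

By Eq. (26), the first term contains only the second difference of $f$ and the cutoff. Its norm is $O(E^2)$. For the other terms I use

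$$\int D^{-1}\le C\ln^2\eta,\qquad \int Dg^2\le C,\qquad \int\frac{(1-\xi g)^2}{D}\le C+C\lambda^{1/4}\ln^2\eta\le C\Lambda^2.$$

In the new distribution, $\tilde V\Phi$ has the flat power spectrum $\nu$. The field $Z$ has mean zero. Separating its parts linear and quadratic in $\tilde V$, and using independence, bounds its power spectrum by $C\lambda^2\|g\|_1^2\,\nu$, where $\|g\|_1$ is the $\ell^1$ norm of the kernel of $g$. Since $\Delta_k^2$ is smooth, two derivatives in $k$ give $\|g\|_1\le C\lambda^{-3/4}$. Altogether,

$$\mathbb E\Bigl[\|D^{1/2}(\psi-\Phi)\|^2+\|D^{-1/2}h\psi\|^2\Bigr]\le C\Lambda^2\nu+CE^3=o(E).$$

Because $D\ge\eta$, this also controls $\|\psi-\Phi\|$. So with probability $1-o(1)$ in the new distribution, the normalized $\psi$ is within $o(1)$ of $\Phi$ and has

$$Q\equiv\|D^{1/2}\psi\|^2+\|D^{-1/2}h\psi\|^2\le(1-\epsilon)E.\tag{31}$$

To convert this into spectral weight, I use a variational bound familiar from nonreversible Markov processes [18]. Let $\zeta=(D-ih)^{-1}\psi$. Then $\|D^{1/2}\zeta\|^2=\mathrm{Re}\langle\zeta,\psi\rangle\le\|\zeta\|$, and $\|D^{-1/2}(D+ih)\psi\|^2=Q$. The Schwarz inequality gives

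$$1=\langle(D+ih)\psi,\zeta\rangle\le\sqrt{Q\|\zeta\|}.$$

Also $(D-ih)(D+ih)\ge M^\dagger M+\eta^2$, because $\Delta\ge0$. Therefore

$$Q^{-2}\le\|\zeta\|^2\le\bigl\langle\psi,(M^\dagger M+\eta^2)^{-1}\psi\bigr\rangle\le\eta^{-2}\|P_E\psi\|^2+E^{-2}.\tag{32}$$

Equation (31) now implies $\|P_E\psi\|^2\ge2\epsilon^3$, and so $\|P_E\Phi\|^2\ge\epsilon^3$. On this event, the trace of $P_E$ over the region is at least $\epsilon^3$.

By the entropy inequality, an event of probability $\tilde p$ in the new distribution has probability at least $\exp[-(S+\ln2)/\tilde p\,]$ in the original one. The region has $O(LX')$ sites, a negligible factor. With Eq. (25), this gives

$$-\ln N(E)\le\bigl(1+O(\epsilon)\bigr)\frac{L_0\Lambda^2}{4\kappa}.\tag{33}$$

Since $\epsilon$ is arbitrary, Eqs. (23) and (33) prove (iii). They also prove (ii) for $E\le\gamma_0\Gamma$, with some fixed $\gamma_0>0$. For $\gamma_0\Gamma\le E\le(1-\epsilon)\Gamma$, both bounds in Eq. (4) are of order $\lambda^{-3}$. They follow from Eq. (12), from Eq. (33) at $\gamma_0\Gamma$, and from the monotonicity of $N$. This completes the proof.

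The threshold result extends to a gap that changes sign. Subtract $\alpha\Gamma$ from the s-wave gap, with $0<\alpha<1$, so that the clean system has eight nodes. This changes $H$ by $\alpha\Gamma$ in norm. By Eq. (12), the number of states below $(1-\alpha-\epsilon)\Gamma$ is then at most $e^{-c/\lambda^3}$, and the proof of (i) puts the lowest line at $(1-\alpha)\Gamma$. For this model, that establishes the lifting of accidental nodes predicted in Refs. 5 and 6.

Two limitations should be noted. As in Ref. 1, the order parameter is held fixed, so the spatial variation that a gap equation would produce is not included. Also, the limit is weak disorder at fixed $\Delta_0$, and it does not cover the curves of Ref. 1 with $\Gamma$ comparable to the maximum gap. Within these limits the photoemission test of gap symmetry is sound. At any fixed fraction of $\Gamma$, the d-wave state keeps at least $c\Gamma^2$ levels per site, while the s-wave state keeps at most $\exp(-c\Gamma^{-3/2})$.
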